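\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\GL}{GL}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\def\endproof{$\hfill \square$}

\begin{document}
\title{Breuil's classification of $p$-divisible groups over open
subschemes of regular local schemes}
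\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} Let $R$ be a complete regular local ring with perfect
residue field of characteristic $p$. Let $U\subset\Spec R$ be an open
subscheme whose complement has codimension at least $2$. We classify
the $p$-divisible groups over $U$ by Breuil windows whose underlying
modules are reflexive instead of free. There is no restriction on $p$,
or on the dimension, the ramification or the characteristic of $R$,
and no connection is needed. The case $U=\Spec R$ is due to Kisin,
Vasiu--Zink and Lau.

\section{Introduction}
Fix a prime $p$, a perfect field $k$ of characteristic $p$, and an
integer $d\geq 1$. We equip the ring
\[
  \fS:=W(k)[[x_1,\ldots,x_d]]
\]
with the Frobenius lift $\sigma$ for which $\sigma(x_i)=x_i^p$, and we
write $M^{(\sigma)}$ for the base change of a module $M$ by $\sigma$.
Let $E\in\fS$ be a power series whose constant term is $p$ times a
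unit, and put
\[
  R:=\fS/E\fS .
\]
Every complete regular local ring of dimension $d$ with residue field
$k$ has this form. It has characteristic $p$ if and only if
$E\in p\fS$. The rings studied by Vasiu and Zink in \cite{VZ1} are
those for which $p$ is odd and $E$ is an Eisenstein polynomial in
$x_1$, say of degree $e$.

Let $K$ be the field of fractions of $R$. We view $Y:=\Spec R/pR$ as a
closed subset both of $\Spec R$ and of $\Spec\fS$. An open subscheme
of $\Spec R$ is called \emph{big} if its complement has codimension at
least $2$.

\begin{df}
A reflexive Breuil window is a finitely generated reflexive
$\fS$-module $Q$ together with an $\fS$-linear map
$\phi:Q\to Q^{(\sigma)}$ such that $E\cdot\Coker(\phi)=0$. Its singular
locus $\Sing(Q)$ is the set of $\fp\in Y$ for which $Q_\fp$ is not free.
\end{df}
The set $\Sing(Q)$ is closed, and its complement in $\Spec R$ is big.
It is empty if and only if $Q$ is free, that is, a Breuil window in
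the sense of \cite{VZ1}. Our main result is the following.

\begin{thm}\label{T1}
For every big open subscheme $U$ of $\Spec R$, the category of
$p$-divisible groups over $U$ is equivalent to the category of
reflexive Breuil windows $Q$ with $\Sing(Q)\cap U=\emptyset$. These
equivalences are compatible with shrinking $U$.
\end{thm}
For $U=\Spec R$ this is the classification conjectured by Breuil. It
was proved for odd $p$ by Kisin \cite{K} for $p$-adic discrete
valuation rings, by Vasiu and Zink \cite[Theorem 1]{VZ1} for their
rings, and by Lau \cite{L1,L2} for all $R$ and all $p$. We use this
case, in the prismatic form due to Ansch\"utz--Le Bras \cite{AL} and
Ito \cite{I}. Lau also allows certain other Frobenius lifts; we do not
treat them.

A $p$-divisible group over $U$ need not extend to $\Spec R$, as the
examples of Moret-Bailly and of Raynaud--Gabber show. Vasiu--Zink
\cite{VZ2} and Gabber--Vasiu \cite{GV} give conditions on $R$ under
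which all of them extend, and Guo \cite{Gu} studies the extension
problem for an individual group. Theorem \ref{T1} describes all these
groups, whether they extend or not. The general classifications by
$F$-gauges in \cite{GM,MM} apply to the $p$-adic completion of $U$.
They give sheaves on a stack, whereas Theorem \ref{T1} gives a single
finitely generated module with a single map. Non-free modules similar
to ours, but endowed with a descent datum, classify crystalline local
systems over formally smooth bases in \cite{DLMS}; see also \cite{GRe}.

In mixed characteristic one does not have to prescribe $U$.

\begin{cor}\label{C1}
Assume that $R$ has characteristic $0$. The category of reflexive
Breuil windows is equivalent to the category of $p$-divisible groups
over $K$ which have good reduction at all primes of $R$ of height $1$.
The group attached to $Q$ has bad reduction exactly at the primes in
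$\Sing(Q)$.
\end{cor}

By a \emph{finite group} we mean a commutative, finite, locally free
group scheme of $p$-power order. For these we have a parallel result.

\begin{df}
A reflexive Breuil module is a triple $(M,F,V)$, where $M$ is a
finitely generated reflexive $\fS/p^n\fS$-module for some $n$, and
where $F:M^{(\sigma)}\to M$ and $V:M\to M^{(\sigma)}$ are linear maps
with $FV=E$ and $VF=E$. Its singular locus $\Sing(M)$ is the set of
$\fp\in Y$ with $\pd_{\fS_\fp}M_\fp>1$.
\end{df}

\begin{thm}\label{T2}
For every big open subscheme $U$ of $\Spec R$, the category of finite
groups over $U$ is equivalent to the category of reflexive Breuil
modules $M$ with $\Sing(M)\cap U=\emptyset$.
\end{thm}

The examples of Moret-Bailly and of Raynaud--Gabber are, by their
construction, isogenous to $p$-divisible groups over $R$. Theorem
\ref{T1} allows us to write down groups which are not. Let $h$ be the
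image of $E$ in $S:=k[[x_1,\ldots,x_d]]$.

\begin{thm}\label{T3}
Assume that $d\geq 2$, that $0\neq h\in(x_1^p,\ldots,x_d^p)$, and that
the monomial $x_1^e$ occurs in $h$, where $e$ is the order of $h$.
Then there is a $p$-divisible group over the punctured spectrum of $R$
which over $K$ is not isogenous to any $p$-divisible group over $R$.
\end{thm}
This applies to all rings of \cite{VZ1} with $d\geq2$ and $e\geq p$.
The bound is sharp: for $e\leq p-1$ every group over a big open
subscheme extends, by \cite[Theorem 1]{GV}.

We prove Theorem \ref{T2} first. The main difficulty in passing to
Theorem \ref{T1} is that a vector bundle on the $p$-adic completion of
a punctured scheme can have too few global sections. In mixed
characteristic we overcome it by a uniform bound for the obstructions
to lifting sections (Lemma \ref{L2}). In characteristic $p$ this bound
controls only the largest slope, and a further argument is needed
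(Section \ref{S5}).

All functors constructed below are contravariant. The theorems follow
by composing them with Cartier duality.

\section{Modules with $F$ and $V$}\label{S2}

A closed subset of $\Spec\fS$ is called \emph{small} if all its points
have height at least $3$. If $U$ is big, then $Y\setminus U$ is small.

The ring $\fS/p^n\fS$ is Gorenstein. Hence a finitely generated module
$M$ over it is reflexive if and only if
\begin{equation}\label{depth}
  \depth M_\fp\geq\min(2,\hgt\fp-1)
  \quad\mbox{for all primes $\fp\ni p$ of $\fS$.}
\end{equation}
This condition does not depend on $n$. For modules killed by a power
of $p$ the word reflexive will always have this meaning. Such a module
equals its module of sections outside any small set. Thus a map of
reflexive modules is bijective, and a complex $0\to M'\to M\to M''$ of
reflexive modules is exact, as soon as this holds outside a small set.

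If $N$ is a finitely generated $\fS/p^n\fS$-module, its bidual $N^+$
over $\fS/p^n\fS$ is reflexive. The map $N\to N^+$ is bijective at all
primes where $N$ has projective dimension at most $1$ over $\fS$.

Let $\cA$ be the category of triples $(M,F,V)$, where $M$ is an
arbitrary finitely generated $\fS$-module and $F:M^{(\sigma)}\to M$,
$V:M\to M^{(\sigma)}$ satisfy $FV=E$ and $VF=E$. As $\sigma$ is finite
and free, $\cA$ is abelian, and $N\mapsto N^+$ preserves $\cA$.
For a reflexive Breuil window the map $\phi$ is injective, since it is
generically a surjection between torsion free modules of equal rank.
Putting $V=\phi$ and $F=E\phi^{-1}$, we identify the reflexive Breuil
windows with a full subcategory of $\cA$.

The first lemma is proved by the argument of
\cite[Proposition 2]{VZ1}.

\begin{lemma}\label{L1}
Each object $M$ of $\cA$ is a quotient of a free Breuil window.
\end{lemma}
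{\bf Proof:} Choose surjections $a:J\to M$ and $b:J'\to M^{(\sigma)}$
from finite free modules. Put $P=P'=J\oplus J'$. Consider the
surjections $\tau=(a,Fb):P\to M$ and $\tau'=(Va,b):P'\to M^{(\sigma)}$,
and the maps $V_0=1\oplus E:P\to P'$ and $F_0=E\oplus 1:P'\to P$. Then
$\tau'V_0=V\tau$ and $\tau F_0=F\tau'$. The maps $\tau'$ and
$\tau^{(\sigma)}$ are surjections from free modules of equal rank over
a local ring. Hence there is an isomorphism
$\gamma:P'\to P^{(\sigma)}$ with $\tau^{(\sigma)}\gamma=\tau'$. The
required window is $(P,F_0\gamma^{-1},\gamma V_0)$. \endproof

\medskip
The next proof starts with an observation of \cite[Section 3]{VZ2}. It
continues like the proof that ideals in regular rings are tightly
closed \cite{HH}.

\begin{lemma}\label{L2}
Let $T$ be a finitely generated torsion $S$-module and let $b\geq1$.
If $g\in S$ kills the cokernel of some linear map
$T\to T^{(\sigma^b)}$, then $gT=0$.
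\end{lemma}
{\bf Proof:} Let $\fa\neq0$ be the annihilator of $T$ and put $q=p^b$.
By flatness of the Frobenius, the annihilator of $T^{(\sigma^b)}$ is
the ideal $\fa^{[q]}$ generated by the $q$-th powers of the elements
of $\fa$. Thus $g\fa\subset\fa^{[q]}$, and hence
$g^{q^i}\fa^{[q^i]}\subset\fa^{[q^{i+1}]}$ for all $i$. As
$1+q+\cdots+q^{i-1}\leq q^i$, we get $g^{q^i}\fa\subset\fa^{[q^i]}$.
Using flatness again,
\[
  \fa\subset(\fa^{[q^i]}:g^{q^i})=(\fa:g)^{[q^i]}
  \quad\mbox{for all } i.
\]
Since $\fa\neq0$, Krull's intersection theorem gives $(\fa:g)=S$.
\endproof

\medskip
Finitely generated $\fS$-modules are linearly compact, so projective
limits of them are exact. We use this in the following form.
\begin{enumerate}
\item[(LC)] Let $(M_n)$ be a projective system of finitely generated
$\fS$-modules with compatible maps to a finitely generated module $N$.
Then the image of $\varprojlim M_n$ in $N$ is the intersection of the
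images of the $M_n$.
\end{enumerate}

\section{The Breuil module of a finite group}\label{S3}

Let $A$ be a $(p,E)$-adically complete $\fS$-algebra without
$p$-torsion, endowed with a Frobenius lift which extends $\sigma$. We
call $A$ \emph{admissible} if either $A$ is perfect (i.e., $\sigma$ is
bijective), or $A$ is noetherian and $A/pA$ is a regular domain. Then
$(A,(E))$ is a bounded prism. We put $\bar A=A/EA$, and we write
$A_\infty$ for the $(p,E)$-adic completion of $\varinjlim_\sigma A$.

For $\fp\in Y$ let $A_\fp$ be the $(p,E)$-adic completion of $\fS_\fp$.
It is an admissible regular local ring, faithfully flat over
$\fS_\fp$. There are natural maps $A_\fp\to A_\fq$ for $\fq\subset\fp$
in $Y$, and $A_\fp\to W(\kappa)$, where $\kappa$ is the perfect closure
of the residue field of $\fp$.

For a finite group $H$ over $\bar A$, let $M_A(H)$ be the value on $A$
of its contravariant prismatic Dieudonn\'e crystal. We use the
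following results.

\begin{enumerate}
\item[(D1)] The module $M_A(H)$ is finitely presented, of projective
dimension at most $1$, and killed by a power of $p$. It carries maps
$F$, $V$ with $FV=E$ and $VF=E$. The functor $M_A$ is exact and
commutes with base change in $A$. One has
$M_A(\mathbb{Z}/p^n)=A/p^nA$, with $F$ induced by $\sigma$.

For a $p$-divisible group $G$, the module
$M_A(G)=\varprojlim M_A(G[p^n])$ is finite projective. If $H$ is the
kernel of an isogeny $G\to G'$, then $M_A(H)$ is the cokernel of
$M_A(G')\to M_A(G)$.
\item[(D2)] If $A$ is perfect, then $M_A$ is a fully faithful functor
from finite groups over $\bar A$ to $A$-modules with $F$ and $V$.
\item[(D3)] The functor $M_\fS$ is an anti-equivalence from
$p$-divisible groups over $R$ to free Breuil windows.
\end{enumerate}
For (D1) see \cite[Sections 4.6, 4.7 and 5.1]{AL}. It rests on
Raynaud's theorem \cite[Th\'eor\`eme 3.1.1]{BBM} that Zariski locally
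a finite group embeds into an abelian scheme. Statement (D2) is
\cite[Theorem 5.4]{AL}. Statement (D3) is \cite[Theorem 4.74]{AL}
together with \cite[Theorem 1.1.1]{I}.

\subsection{The generic fibre}
In this subsection $A$ is admissible and noetherian, and $h\neq0$ in
$A/pA$. Then $\bar A_\infty$ is a perfectoid ring without $p$-torsion.
The rings $(A/pA)[1/h]$ and $\bar A_\infty[1/p]$ have equivalent
categories of finite \'etale algebras, by \cite[Section 5.4]{GR} and
the tilting equivalence \cite[Theorem 3.6.21]{KL}.

An \emph{\'etale module} over $A$ is a finitely generated
$A[1/E]$-module $D$, killed by some $p^n$, with an isomorphism
$F:D^{(\sigma)}\to D$. The quotients $p^iD/p^{i+1}D$ are projective
over $(A/pA)[1/h]$, so $D$ has projective dimension at most $1$ over
$A[1/E]$. By \cite[Proposition 4.1.1]{Ka1} and d\'evissage we get an
exact anti-equivalence $T_A$ from \'etale modules over $A$ to finite
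groups over $\bar A_\infty[1/p]$. It commutes with base change in $A$.
For a finite \'etale $\bar A_\infty[1/p]$-algebra $C$ with tilt
$C^\flat$ it is given by
\[
  T_A(D)(C)=\Hom_{A,F}(D,W_n(C^\flat)).
\]

\begin{lemma}\label{L3}
For a finite group $H$ over $\bar A$ there is an isomorphism
\[
  T_A(M_A(H)[1/E])\cong H\otimes\bar A_\infty[1/p].
\]
It is compatible with base change in $A$ and with homomorphisms
defined over $\bar A_\infty$.
\end{lemma}
{\bf Proof:} Let $p^n$ kill $H$ and let $C$ be as above. The ring
$C^\circ$ of power bounded elements is perfectoid and integrally
closed in $C$. By (D1) and (D2),
\[
  H(C)=\Hom_{C^\circ}(\mathbb{Z}/p^n,H)
      =\Hom_{A,F}(M_A(H),W_n(C^{\flat\circ})).
\]
Here compatibility with $V$ is automatic, because $F$ is bijective on
the target. The image of an $F$-compatible map
$M_A(H)\to W_n(C^\flat)$ is a finitely generated $A$-module, hence
bounded, and it is stable under $\sigma$. So the Witt components of
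its elements are power bounded. Thus the last group is
$T_A(M_A(H)[1/E])(C)$. All these identifications are natural.
\endproof

\subsection{Construction of the functor}
Since $R$ is normal, restriction of finite groups from one big open
subscheme to a smaller one is fully faithful. Let $\cG$ be the direct
limit of the categories of finite groups over big open subschemes.
Each $H\in\cG$ extends to a largest open subscheme $U(H)$, namely the
free locus of the reflexive $R$-module $\Gamma(H,\mathcal{O}_H)$. By
Zariski--Nagata purity, $U(H)$ contains $\Spec R[1/p]$.

If $R$ has characteristic $0$, let $D(H)$ be the \'etale module over
$\fS$ which corresponds to $H\otimes\bar\fS_\infty[1/p]$. Lemma
\ref{L3} gives identifications
\begin{equation}\label{glue}
  A_\fp\otimes_\fS D(H)=M_{A_\fp}(H)[1/E]
  \qquad(\fp\in Y\cap U(H)),
\end{equation}
compatible with the maps $A_\fp\to A_\fq$.

\begin{prop}\label{P1}
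There is a contravariant functor $H\mapsto M(H)$ from $\cG$ to
reflexive Breuil modules such that
\[
  A_\fp\otimes_\fS M(H)=M_{A_\fp}(H)\qquad(\fp\in Y\cap U(H)),
\]
and such that $M(H)[1/E]=D(H)$ if $R$ has characteristic $0$. A complex
in $\cG$ which is short exact over all local rings of $R$ of dimension
$1$ is mapped to a complex which is short exact outside a small set.
\end{prop}
{\bf Proof:} Let $p^n$ kill $H$ and put $Z=Y\setminus U(H)$.

Assume first that $pR=0$. Apply $M_A$ with $A$ the $p$-adic completion
of $\fS[1/f]$, for those $f\notin p\fS$ with $\Spec R[1/f]\subset U(H)$.
By (D1) we obtain a coherent sheaf on $\Spec(\fS/p^n\fS)\setminus Z$
with stalks $M_{A_\fp}(H)$. Let $M(H)$ be its module of sections. It
is equal to $N^+$ for any finitely generated $\fS/p^n\fS$-module $N$
which extends the sheaf. So it is a reflexive Breuil module.

Now let $R$ have characteristic $0$, put $D=D(H)$, and let $\fq$ run
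through the generic points of $Y$. We use the following remark.
\begin{enumerate}
\item[$(*)$] Let $\fp\in Y$ and let $N$ be a finitely generated
$A_\fp/p^nA_\fp$-module which satisfies the analogue of (\ref{depth}).
Then $N\subset N[1/E]$, and an element of $N[1/E]$ lies in $N$ if its
image lies in $A_\fq\otimes N$ for all $\fq\subset\fp$.
\end{enumerate}
Indeed, (\ref{depth}) shows that $E$ is regular on $N$ and that the
associated primes of $N/EN$ have height $2$. So they are among the
$\fq A_\fp$.

Put $C_\fq=M_{A_\fq}(H)[1/E]/M_{A_\fq}(H)$, and use (\ref{glue}) to
define
\[
  M=M(H):=\Ker\Bigl(D\to\bigoplus_\fq C_\fq\Bigr).
\]
Each element of the $\fS_\fq$-module $C_\fq$ is killed by a power of
$\fq$. Hence $M[1/E]=D$, and $A_\fp\otimes_\fS C_\fq$ is $C_\fq$ if
$\fq\subset\fp$ and is $0$ otherwise. For $\fp\in Y\cap U(H)$, flatness
of $A_\fp$ and $(*)$ for $N=M_{A_\fp}(H)$ now give
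$A_\fp\otimes M=M_{A_\fp}(H)$.

Choose a finitely generated $\fS$-submodule of $D$ which generates $D$
over $\fS[1/E]$, and let $N\subset D$ be its bidual. After multiplying
$N$ by a negative power of $E$ we have
$M_{A_\fq}(H)\subset A_\fq\otimes N$ for all $\fq$. Then $M\subset N$,
by $(*)$ for the maximal ideal. So $M$ is finitely generated. The
module $N/M$ embeds into $\bigoplus C_\fq$, so its associated primes
are among the $\fq$. The depth lemma now gives (\ref{depth}) for $M$.
The maps $F$ and $V=EF^{-1}$ of $D$ respect $M$ and $M^{(\sigma)}$
outside $Z$, by faithful flatness of $\fS_\fp\to A_\fp$. Hence they
respect these modules everywhere.

In both cases, the last assertion follows from the exactness of the
functors $M_{A_\fp}$ and $D$, which gives exactness at all primes of
$\fS$ of height at most $2$. \endproof

\section{Morphisms between Breuil modules}\label{S4}

We begin with groups over $R$ itself, following
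\cite[Section 6]{VZ1}. Note that by (D3) an injective map of free
Breuil windows whose cokernel is killed by a power of $p$ comes from
an isogeny, because it has an inverse up to a power of $p$.

\begin{lemma}\label{L4}
The functor $M_\fS$ on finite groups over $R$ is full.
\end{lemma}
{\bf Proof:} Let $f:M_\fS(H')\to M_\fS(H)$ be a morphism. Embeddings
of $H$ and $H'$ into $p$-divisible groups give surjections
$P\to M_\fS(H)$ and $P'\to M_\fS(H')$ from free windows. By Lemma
\ref{L1} there is a free window $P''$ which surjects onto
$P'\times_{M_\fS(H)}P$. The kernel of the surjection $P''\to M_\fS(H')$
is a free window. Its inclusion into $P''$ comes from an isogeny; let
$H''$ be the kernel of this isogeny. By (D3) the two projections of
$P''$ give homomorphisms $H'\to H''$ and $H\to H''$. The first induces
an isomorphism on $M_\fS$. By (D2) it is an isomorphism over $k$, and
hence over $R$. The composite $H\to H''\cong H'$ induces $f$.
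\endproof

\begin{prop}\label{P2}
The functor $M$ on $\cG$ is fully faithful.
\end{prop}
{\bf Proof:} The ring $R_m=R[x_1^{1/p^m},\ldots,x_d^{1/p^m}]$ is regular
local, and free over $R$ on the obvious monomials. Let $K_m$ be its
field of fractions and let $K_\infty=\bigcup K_m$. We attach to a
morphism $f:M(H')\to M(H)$ a homomorphism $g:H\to H'$ over $K_\infty$.

If $pR=0$, then $K_\infty$ is the perfect closure of $K$, and we apply
(D2) to $W(K_\infty)\otimes f$. If $R$ has characteristic $0$, then
$T_\fS(f[1/E])$ is a homomorphism over $\bar\fS_\infty[1/p]$. The ring
$\bar\fS_\infty$ is the $p$-adic completion of $\bigcup R_m$, which is
henselian along $p$. By \cite[Section 5.4]{GR} the homomorphism is
defined over $\bigcup R_m[1/p]$, and this gives $g$.

In both cases $f\mapsto g$ is injective, and it sends $M(\gamma)$ to
the base change of $\gamma$. So $M$ is faithful, and it remains to
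show that $g$ comes from a morphism in $\cG$. By (D2) if $pR=0$, and by
Lemma \ref{L3} otherwise, $g$ has the following property.
\begin{enumerate}
\item[$(**)$] Let $\fq\in Y$ have height $1$ in $R$. Let $A$ be an
admissible noetherian local $A_\fq$-algebra such that $R_\fq\to\bar A$
is an extension of discrete valuation rings. Then the homomorphism
over $\bar A_\infty$ which corresponds to $A_\infty\otimes f$ by (D2)
agrees with $g$ over $K\otimes_R\bar A_\infty$.
\end{enumerate}

The homomorphism $g$ is defined over some $K_m$. Put
$K^{(i)}=K(x_j^{1/p^m}:j\neq i)$. The monomial basis shows that
$\bigcap_iK^{(i)}=K$. We claim that $g$ is defined over each $K^{(i)}$.
Let $K'\supset K^{(i)}$ be a complete discretely valued field with
uniformizer $x_i$. Then $K'\otimes_{K^{(i)}}K_m=K'(x_i^{1/p^m})$ is a
totally ramified field extension of $K'$, and in it
$K'\cap K_m=K^{(i)}$. So it suffices to find one such $K'$ over which
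$g$ is defined.

Suppose that $p\notin x_iR$. Let $O'$ be the completed local ring of
$R[x_j^{1/p^m}:j\neq i]$ at $(x_i)$, with field of fractions $K'$. As
$p$ is a unit in $O'$, the scheme of homomorphisms from $H$ to $H'$ is
finite \'etale over $O'$. It acquires no new points in a totally
ramified extension. So $g$ is defined over $K'$.

Suppose that $p\in x_iR$; this always holds if $pR=0$. Then
$\fq=(p,x_i)$ lies in $Y$ and has height $1$ in $R$. Let $\kappa$ be
the perfect closure of its residue field. Consider the
$\sigma$-equivariant map
\[
  \fS\to\fS':=W(\kappa)[[x_i]],\qquad x_j\mapsto[x_j]\quad(j\neq i).
\]
It factors through $A_\fq$ and is injective modulo $p$. The series
$E|_{x_i=0}$ divides $p$, so the image of $E$ has constant term $p$
times a unit. Thus $O'=\fS'/E\fS'$ is a complete discrete valuation
ring with uniformizer $x_i$, and it is an extension of $R_\fq$. The
map $\fS_\infty\to\fS'_\infty$ sends $x_j^{1/p^m}$ into $W(\kappa)$ for
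$j\neq i$. So the field of fractions $K'$ of $O'$ contains $K^{(i)}$.
By Lemma \ref{L4} for $\fS'$, the map $\fS'\otimes f$ comes from a
homomorphism over $O'$. By $(**)$ it agrees with $g$. This proves the
claim, and therefore $g$ is defined over $K$.

Finally we show that $g$ extends over $R_\fq$ for each prime $\fq$ of
$R$ of height $1$. If $p\notin\fq$ this holds because the groups are
\'etale. If $p\in\fq$, take $A=A_\fq$ in $(**)$. The matrix of $g$ with
respect to $R_\fq$-bases of the coordinate rings then has entries in
$K\cap\bar A_\infty$. This ring is $R_\fq$, because a uniformizer of
$R_\fq$ is neither a zero divisor nor a unit in $\bar A_\infty$. As
$R$ is normal, $g$ extends over $U(H)\cap U(H')$. \endproof

\begin{lemma}\label{L5}
Let $g:H\to H'$ be a homomorphism of finite groups over a big open
subscheme $U$. Assume that $M(g)$ is injective and that its cokernel
$C$ has projective dimension at most $1$ at each point of $Y\cap U$.
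Then $g$ is faithfully flat, and $C\to M(\Ker g)$ is bijective outside
a small set.
\end{lemma}
{\bf Proof:} Let $\fp\in Y\cap U$ and let $\kappa$ be the perfect
closure of its residue field. The module
$\mathrm{Tor}_1^{\fS_\fp}(C_\fp,W(\kappa))$ embeds into a free
$W(\kappa)$-module and is killed by a power of $p$, so it vanishes.
Hence $M_{W(\kappa)}(g_\kappa)$ is injective. By (D1) and (D2) the
cokernel of $g_\kappa$ is zero. At the points of characteristic $0$
the same conclusion follows from the injectivity of $D(g)$. By the
fibrewise criterion, $g$ is faithfully flat. The last assertion
follows from Proposition \ref{P1}. \endproof

\subsection{Proof of Theorem \ref{T2}}
By Proposition \ref{P1} and (D1), $\Sing(M(H))$ does not meet $U(H)$.
Let $M$ be a reflexive Breuil module. By (\ref{depth}) the open
subscheme $U=\Spec R\setminus\Sing(M)$ is big. In view of Proposition
\ref{P2}, it suffices to find a finite group $H$ over $U$ with
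$M(H)\cong M$. We use induction on $\pd_\fS M$.

By Lemma \ref{L1} and (D3) there is a surjection $P\to M$, where
$P=M_\fS(G)$ for a $p$-divisible group $G$ over $R$. If $\pd M\leq1$,
its kernel is a free window, and we take for $H$ the kernel of the
corresponding isogeny.

Otherwise let $p^nM=0$, and let $M'$ be the kernel of $P/p^nP\to M$.
It satisfies (\ref{depth}) by the depth lemma, and
$\pd M'_\fp\leq\max(1,\pd M_\fp-1)$ for all $\fp$. By induction
$M'=M(H')$ for a finite group $H'$ over $U$. By Proposition \ref{P2}
the inclusion $M'\to P/p^nP$ comes from a homomorphism
$g:G[p^n]_U\to H'$. By Lemma \ref{L5}, $H=\Ker g$ is a finite group
over $U$, and $M\to M(H)$ is bijective outside a small set. Both
modules are reflexive, so this map is bijective. \endproof

\section{Extending isocrystals}\label{S5}

In this section $E=p$ and $d\geq2$, so $R=S$. We prove an analogue
over $R$ of the purity theorem of Kedlaya and Shiho for
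$F$-isocrystals on smooth varieties (see \cite{Sh}). No connection is
assumed.

The letter $\fq$ runs through the infinitely many primes of $R$ of
height $1$. Let $O=A_{(p)}$, a Cohen ring of $K$, and put
\[
  L=O[1/p],\qquad B=\fS[1/p],\qquad B_\fq=A_\fq[1/p].
\]
The rings $A_\fq/p^nA_\fq$ are subrings of $O/p^nO$ with intersection
$\fS/p^n\fS$. Hence $B_\fq$ is closed in $L$, $B_\fq\cap O=A_\fq$, and
$\bigcap B_\fq=B$. Each $B_\fq$ is a principal ideal domain. The
monomials with all exponents less than $p$ form a basis of each of
$\fS$, $A_\fq$, $O$ over itself via $\sigma$. So the twist by $\sigma$
can be computed over any of these rings, and it commutes with
intersections of submodules.

A family $(v_\fq)$ in a finite dimensional $L$-vector space
\emph{converges} to $v$ if each $p$-adic neighbourhood of $v$ contains
$v_\fq$ for almost all $\fq$, i.e., for all but finitely many. Each
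$z\in L$ is the limit of a family $z_\fq\in B_\fq$. If $z\neq0$, then
almost all members of any such family are units in $B_\fq$. Indeed, we
may assume that $z\in O^\times$, and its image in $K$ is a unit at
almost all $\fq$.

\begin{df}
An isocrystal in codimension one is a finite dimensional $L$-vector
space $\cV$ with an isomorphism $F:\cV^{(\sigma)}\to\cV$ and with free
$B_\fq$-submodules $\cV_\fq$ such that $L\otimes_{B_\fq}\cV_\fq=\cV$
and $F(\cV_\fq^{(\sigma)})=\cV_\fq$. We require that the $\cV_\fq$ have
bases which converge to a basis of $\cV$. We put
$\Gamma(\cV)=\bigcap_\fq\cV_\fq$.
\end{df}
By the remarks above, each vector of $\cV$ is a limit of vectors
$v_\fq\in\cV_\fq$. Moreover, tuples of such vectors which converge to a
basis of $\cV$ are bases of $\cV_\fq$ for almost all $\fq$. The map $F$
induces an isomorphism $\Gamma(\cV)^{(\sigma)}\to\Gamma(\cV)$. The
\emph{slopes} of $\cV$ are those of $W(\bar K)\otimes_O\cV$.

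\begin{prop}\label{P3}
For each isocrystal $\cV$ in codimension one, $\Gamma(\cV)$ is a finite
projective $B$-module, and $B_\fq\otimes_B\Gamma(\cV)=\cV_\fq$ for all
$\fq$.
\end{prop}
We need three lemmas.

\begin{lemma}\label{L6}
Let $A$ be $\fS$ or $A_\fq$. A finitely generated $A[1/p]$-module $N$
with $N^{(\sigma)}\cong N$ is projective.
\end{lemma}
{\bf Proof:} Let $J$ be the intersection of $A$ with a Fitting ideal of
$N$. Then $A/J$ has no $p$-torsion, and by flatness neither has
$A/\sigma(J)A$. So $\sigma(J)A=J$. The image of $J$ in the local ring
$A/pA$ therefore equals its own Frobenius power, and is $0$ or the
unit ideal. Hence $J=pJ$ or $J=A$. Thus all Fitting ideals of $N$ are
$0$ or the unit ideal. \endproof

\begin{lemma}\label{L7}
Let $\cV\neq0$ be an isocrystal in codimension one, with largest slope
$\lambda$. Then $\Gamma(\cV)$ is a finite projective $B$-module, the
map $L\otimes_B\Gamma(\cV)\to\cV$ is injective, and all slopes of its
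cokernel are less than $\lambda$. In particular $\Gamma(\cV)\neq0$.
\end{lemma}
{\bf Proof:} Write $\lambda=a/b$ with $b\geq1$, and put
$\Theta=p^aF^{-b}:\cV\to\cV^{(\sigma^b)}$. By the Dieudonn\'e--Manin
theorem the iterates $\Theta^i$ are uniformly bounded with respect to
any $O$-lattice $\Lambda_0\subset\cV$ and its twists. In the spirit of
\cite{Ka2}, we form the lattice
\[
  \Lambda=\{v\in\cV:\Theta^iv\in\Lambda_0^{(\sigma^{bi})}
  \mbox{ for all } i\geq0\}.
\]
It satisfies $\Theta(\Lambda)\subset\Lambda^{(\sigma^b)}$. Put
\[
  \Lambda_\fq=\Lambda\cap\cV_\fq,\qquad
  M_n=\bigcap_\fq\Lambda_\fq/p^n\Lambda_\fq\subset\Lambda/p^n\Lambda,
  \qquad Q=\bigcap_\fq\Lambda_\fq .
\]
Each $\Lambda_\fq$ is finitely generated over $A_\fq$, of rank
$\dim\cV$. It generates $\Lambda$ over $O$, because
$\Lambda_\fq/p\Lambda_\fq$ embeds into $\Lambda/p\Lambda$. Fix $n$ and
a basis of $\Lambda$, and let $N\subset\Lambda/p^n\Lambda$ be the
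$\fS$-span of this basis. Then $\Lambda_\fq/p^n\Lambda_\fq=N_\fq$ for
almost all $\fq$. Hence $fN\subset M_n\subset f^{-1}N$ for some
$f\in\fS\setminus p\fS$. So $M_n$ is finitely generated and generates
$\Lambda/p^n\Lambda$ over $O$.

We have $Q=\varprojlim M_n$ and $Q/pQ\subset M_1$. As $Q$ is
$p$-adically separated, it is finitely generated. The map
$O\otimes Q\to\Lambda$ is injective modulo $p$, hence injective. Since
$\Gamma(\cV)=Q[1/p]$, the first two assertions follow, using Lemma
\ref{L6}.

The map $\Theta$ sends $M_n$ to $M_n^{(\sigma^b)}$. Let $\omega$ be the
quotient of $M_1$ by the kernel of $\Theta^i$ for large $i$. Then
$\Theta:\omega\to\omega^{(\sigma^b)}$ is an injection between
$S$-modules of equal rank. So its cokernel is killed by some $g\neq0$.
The cokernel of $M_n\to\omega$ is a torsion $S$-module, to which
$\Theta$ descends. By Lemma \ref{L2} it is killed by $g$, for every
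$n$. By (LC) the image of $Q$ in $\omega$ contains $g\omega$.

It follows that $\Lambda/p\Lambda$ is spanned by $Q$ and the kernel of
$\Theta^i$. Let $\Lambda''$ be the image of $\Lambda$ in
$\cV/(L\otimes\Gamma(\cV))$. Then $\Theta^i$ is zero on
$\Lambda''/p\Lambda''$. So all slopes of this quotient are less than
$\lambda$. \endproof

\medskip
Let $\mathbb{L}$ be the ring of convergent families $(z_\fq)$ in $L$.
It contains $L$ as the constant families. Let $\mathbb{B}$ be the
subring of families with $z_\fq\in B_\fq$ for all $\fq$. We consider
the $B$-module
\[
  \cH=\mathbb{L}/(\mathbb{B}+L).
\]
The monomial basis shows that $\sigma$ induces isomorphisms
$X^{(\sigma)}\to X$ for $X=L,\mathbb{L},\mathbb{B}$. So it induces an
isomorphism $F:\cH^{(\sigma)}\to\cH$.

\begin{lemma}\label{L8}
A finitely generated submodule $C\subset\cH$ with $F(C^{(\sigma)})=C$
is zero.
\end{lemma}
{\bf Proof:} By flatness of $\sigma$, the map $F:C^{(\sigma)}\to C$ is
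bijective. So $C$ is projective by Lemma \ref{L6}. We write $\varphi$
for the $\sigma$-linear map attached to $F$. Lift the inclusion of $C$
to a linear map $(c_\fq):C\to\mathbb{L}$. By projectivity there are
$\sigma$-linear maps $(a_\fq):C\to\mathbb{B}$ and $b:C\to L$ with
\[
  \sigma(c_\fq(m))-c_\fq(\varphi m)=a_\fq(m)+b(m)\qquad(m\in C).
\]
Put $\cW=L\oplus(L\otimes_BC)$, with
$\varphi(z,m)=(\sigma(z)-b(m),\varphi m)$ for $z\in L$ and $m\in C$. Let
$\cW_\fq$ be the $B_\fq$-span of $(1,0)$ and of all $(c_\fq(m),m)$ with
$m\in C$. As
\[
  \varphi(c_\fq(m),m)=(c_\fq(\varphi m)+a_\fq(m),\varphi m),
\]
this defines an isocrystal in codimension one.

Let $(z,m)\in\Gamma(\cW)$. Then $m\in\bigcap B_\fq\otimes C=C$, and
$c_\fq(m)-z\in B_\fq$ for all $\fq$. So $m$ is zero in $\cH$. Thus
$\Gamma(\cW)$ spans the line $L\oplus0$, which has slope $0$. By Lemma
\ref{L7} the largest slope of $\cW$ does not occur in $L\otimes C$.
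Hence all slopes of $L\otimes C$ are negative.

The dual $\cW^\vee$ is therefore an extension of $(L,\sigma)$ by a
subspace on which the iterates of $\varphi$ tend to zero. So there is
a unique $\varphi$-invariant $\ell\in\cW^\vee$ with $\ell(1,0)=1$, and
$\ell=\lim\varphi^i(\ell')$ for each $\ell'$ with $\ell'(1,0)=1$. We can
take $\ell'$ in $\cW_\fq^\vee$, which is closed and stable under
$\varphi$. Hence $\ell\in\cW_\fq^\vee$ for all $\fq$. This means that
$c_\fq(m)+\ell(0,m)\in B_\fq$ for all $m\in C$ and all $\fq$. So each
$m\in C$ is zero in $\cH$. \endproof

\subsection{Proof of Proposition \ref{P3}}
We use induction on $\dim\cV$, and we may assume that $\cV\neq0$. Put
$N'=\Gamma(\cV)$ and $\cV''=\cV/(L\otimes N')$. By Lemma \ref{L6} the
module $\cV''_\fq=\cV_\fq/(B_\fq\otimes N')$ is free. So it suffices to
show that $\cV''=0$.

Choose a basis of $L\otimes N'$ inside $N'$. Complete it to a basis of
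$\cV$, and write the added vectors as limits of vectors of the
$\cV_\fq$. For almost all $\fq$ we obtain a basis of $\cV_\fq$. This
shows that $\cV''$ is an isocrystal in codimension one. It also shows
that each convergent family in $\prod\cV''_\fq$ lifts to a convergent
family in $\prod\cV_\fq$. As $N'\neq0$ by Lemma \ref{L7}, the induction
hypothesis applies to $\cV''$. Put $N''=\Gamma(\cV'')$.

Since $N''$ is projective, the inclusions $N''\to\cV''_\fq$ lift to a
convergent family of linear maps $s_\fq:N''\to\cV_\fq$. Choose also a
linear lift $s:N''\to\cV$. Define
\[
  c:N''\otimes_BN'^\vee\to\cH,\qquad
  m\otimes\ell\mapsto\bigl(\ell(s_\fq(m)-s(m))\bigr)_\fq .
\]
Another choice of the $s_\fq$ changes this family by an element of
$\mathbb{B}$, and another choice of $s$ changes it by an element of
$L$. So $c$ is independent of the choices. Taking for the other
choices $Fs_\fq^{(\sigma)}F^{-1}$ and $Fs^{(\sigma)}F^{-1}$, we see that
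$c$ commutes with $F$. By Lemma \ref{L8}, applied to its image, $c=0$.

The formula above thus defines a map to $\mathbb{B}+L$, which lifts to
$\mathbb{B}\oplus L$ by projectivity. Correcting $s_\fq$ and $s$ by the
two components of the lift, we achieve that $s_\fq=s$ for all $\fq$.
Then $s(N'')\subset\Gamma(\cV)=N'$. Hence $N''=0$ and $\cV''=0$.
\endproof

\section{Proof of Theorem \ref{T1}}\label{S6}

Now $R$ is again arbitrary. For $d=1$ the theorem is (D3), and the
corollary follows by Tate's theorem. So we assume that $d\geq2$.

A \emph{$p$-divisible group in codimension one} is an inductive system
$G=(G_n)$ in $\cG$ which is a $p$-divisible group, with $p^n$-torsion
$G_n$, over each local ring of $R$ of dimension $1$. For big $U$, the
$p$-divisible groups over $U$ form a full subcategory of these.

Put $M_n=M(G_n)$ and $Q(G)=\varprojlim M_n$. By Proposition \ref{P1}
the complex
\begin{equation}\label{seq}
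  0\to M_b\to M_{a+b}\to M_a\to0
\end{equation}
is exact outside a small set. So it is left exact. In the limit over
$b$ we get an exact sequence
\begin{equation}\label{lim}
  0\to Q(G)\stackrel{p^a}{\longrightarrow}Q(G)\to M_a .
\end{equation}

\subsection{The group of a reflexive Breuil window}\label{S61}
Let $Q$ be a reflexive Breuil window. Put $Z=\Sing(Q)$ and
$U=\Spec R\setminus Z$. The module $Q$ is free at each prime
$\fp\ni p$ outside $Z$. For $\fp\notin Y$ this holds because
$(Q/pQ)[1/E]$ is an \'etale module and $p$ is regular on $Q$.

Hence $Q_n=(Q/p^nQ)^+$ is a reflexive Breuil module which agrees with
$Q/p^nQ$ outside $Z$. By Theorem \ref{T2} we have $Q_n=M(G_n)$ for a
finite group $G_n$ over $U$. By Lemma \ref{L5} the map
$p^a:Q_b\to Q_{a+b}$ comes from a faithfully flat homomorphism
$G_{a+b}\to G_b$, whose kernel has the module $Q_a$. By Proposition
\ref{P2} this kernel is $G_a$. So the $G_n$ form a $p$-divisible group
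$G(Q)$ over $U$.

Dualizing a finite presentation of $\Hom_\fS(Q,\fS)$ gives an exact
sequence $0\to Q\to\fS^r\to\fS^{r'}$. Where $Q$ is free the presentation
splits, and the sequence remains exact modulo $p^n$. Taking sections
outside $Z$, we get exact sequences
\[
  0\to Q_n\to(\fS/p^n\fS)^r\to(\fS/p^n\fS)^{r'}.
\]
In the limit they show that $Q=Q(G(Q))$.

\subsection{The window of a group}

\begin{lemma}\label{L9}
For a $p$-divisible group $G$ in codimension one, $Q=Q(G)$ is a
reflexive Breuil window.
\end{lemma}
{\bf Proof:} By (\ref{lim}), $p$ is regular on $Q$, and $Q/pQ$ is a
submodule of $M_1$. So $Q/pQ$ is a finitely generated torsion free
$S$-module. As $Q$ is $p$-adically separated, it is finitely
generated. The twist by $\sigma$ commutes with limits, so $Q\in\cA$.

Let $Q'$ be the torsion submodule of $Q$. It has no $p$-torsion, so it
is killed by an element outside $p\fS$. As $Q'/pQ'$ embeds into
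$Q/pQ$, it vanishes. Thus $Q'=0$.

Let $Q^{**}$ be the bidual of $Q$ over $\fS$ and put $T=Q^{**}/Q$. It
vanishes at the primes of height at most $1$. So $T[p]$ is a torsion
$S$-module. By the snake lemma it embeds into $Q/pQ$, whence $T[p]=0$.
At a prime $\fp\ni p$ of height $2$ the module $T_\fp$ has finite length
and no $p$-torsion, so it is zero. Therefore
$Q/p^nQ\to Q^{**}/p^nQ^{**}$ is bijective outside a small set. As $M_n$
is reflexive, $Q\to M_n$ extends uniquely to $Q^{**}$. In the limit we
obtain a retraction of $Q\to Q^{**}$. So the torsion module $T$ is a
summand of $Q^{**}$, and $T=0$. \endproof

\begin{lemma}\label{L10}
In the situation of Lemma \ref{L9}, the maps $Q_n\to M_n$ are
bijective. Hence $G\cong G(Q(G))$.
\end{lemma}
{\bf Proof:} Assume first that $R$ has characteristic $0$. By
(\ref{seq}) the cokernel of $M_n\to M_1$ is an object of $\cA$ which is
a torsion $S$-module. The cokernel of its map $V$ is killed by $h$. By
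Lemma \ref{L2} the image of $M_n$ contains $hM_1$ for every $n$. Then
(LC) gives
\[
  hM_1\subset Q/pQ\subset M_1 .
\]
By (\ref{seq}) and induction on $n$, the maps $Q_n[1/E]\to M_n[1/E]$ are
bijective. By Proposition \ref{P2} the maps $Q_n\to M_n$ come from a
homomorphism $G\to G(Q)$, and we have just seen that it is an
isomorphism over $K$. By Tate's theorem \cite[Theorem 4]{T} it is an
isomorphism over each local ring of $R$ of dimension $1$. So it is an
isomorphism of systems in $\cG$.

Now assume that $pR=0$; we may take $E=p$. With the notation of
Section \ref{S5}, put $\Lambda=M_O(G)$ and $\Lambda_\fq=M_{A_\fq}(G)$.
Then $\Lambda=O\otimes\Lambda_\fq$ and
$(M_n)_\fq=\Lambda_\fq/p^n\Lambda_\fq$. As $M_n$ is finitely generated,
a fixed basis of $\Lambda$ is congruent modulo $p^n$ to a basis of
$\Lambda_\fq$ for almost all $\fq$. Hence $\cV=\Lambda[1/p]$, with
$\cV_\fq=\Lambda_\fq[1/p]$, is an isocrystal in codimension one.

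As $M_n$ is reflexive, it is the intersection of the $(M_n)_\fq$. So
$Q=\bigcap\Lambda_\fq$ and $Q[1/p]=\Gamma(\cV)$. By Proposition
\ref{P3} the map $A_\fq\otimes Q\to\Lambda_\fq$ is bijective after
inverting $p$. The map $O\otimes Q\to\Lambda$ is then a map of free
modules of equal rank which is injective modulo $p$, so it is
bijective too. Thus $A_\fq\otimes Q\to\Lambda_\fq$ is a map of reflexive
$A_\fq$-modules which is bijective at all primes of height $1$. Hence
it is bijective. It follows that $Q_n\to M_n$ is bijective outside a
small set, and so it is bijective. \endproof

\medskip
We have shown that $G\mapsto Q(G)$ and $Q\mapsto G(Q)$ are
quasi-inverse anti-equivalences between $p$-divisible groups in
codimension one and reflexive Breuil windows. By Subsection \ref{S61},
$G(Q)$ is defined over the complement of $\Sing(Q)$. The next lemma is
the converse, and it completes the proof of Theorem \ref{T1}.

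\begin{lemma}\label{L11}
Let $\fp\in Y$. If $G$ extends to a $p$-divisible group over $R_\fp$,
then $Q=Q(G)$ is free at $\fp$.
\end{lemma}
{\bf Proof:} We have $\fp\in U(G_n)$ for all $n$. So the free module
$P=M_{A_\fp}(G)$ satisfies $P/p^nP=A_\fp\otimes M_n$. We obtain a map
$\alpha:A_\fp\otimes Q\to P$. By Lemma \ref{L10}, the reduction of
$\alpha$ modulo $p$ is bijective at all primes of $A_\fp$ of height at
most $2$. In particular the two modules have equal rank.

Each prime of the regular local ring $A_\fp$ of height at most $1$ is
principal. So it lies in a prime of height at most $2$ which contains
$p$. By Nakayama's lemma $\alpha$ is surjective there, and hence
bijective. As both modules are reflexive, $\alpha$ is bijective. By
faithful flatness $Q_\fp$ is free. \endproof

\subsection{Proof of Corollary \ref{C1}}
Let $G$ be a $p$-divisible group over $K$ with good reduction at all
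primes of height $1$. By Zariski--Nagata purity it extends over
$R[1/p]$. For each $n$, the models of $G[p^n]$ at the finitely many
generic points of $Y$ spread out, and they glue with this extension to
an object of $\cG$. By Tate's theorem the models of $G$ are unique, and
homomorphisms over $K$ extend to them. So these groups $G$ are the same
as $p$-divisible groups in codimension one. The assertion on bad
reduction follows from Subsection \ref{S61} and Lemma \ref{L11}.
\endproof

\section{Proof of Theorem \ref{T3}}\label{S7}

Write $h=\sum\bar a_ix_i^p$, where each $\bar a_i$ has order at least
$e-p$, and lift $\bar a_i$ to $a_i\in\fS$. After multiplying $E$ and
the $a_i$ by a unit, we have
\[
  E=p+a\cdot\sigma(x)=p+b\cdot x,\qquad b_i=a_ix_i^{p-1}.
\]
Here the dot is the standard pairing on $\fS^d$. Let
\[
  N=\{(w,v)\in\fS\oplus\fS^d:pw+x\cdot v=0\}.
\]
This is a second syzygy of $k$, of rank $d$. It is reflexive, and
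locally free outside the closed point. It is not free, since
$\pd_\fS k=d+1\geq3$. The module $N^{(\sigma)}$ is given by the
equation $pw+\sigma(x)\cdot v=0$. Define
\[
\begin{array}{ll}
  j:\fS^d\to N, & j(v)=(-x\cdot v,\;Ev-(x\cdot v)b),\\[1mm]
  \iota:N^{(\sigma)}\to\fS^d, & \iota(w,v)=v-wa .
\end{array}
\]
The cokernels of both maps are killed by $E$, because
\[
  j(v-wb)=E(w,v),\qquad
  \iota\bigl(-\sigma(x)\cdot v,\;Ev-(\sigma(x)\cdot v)a\bigr)=Ev
\]
for $(w,v)\in N$ and for $v\in\fS^d$, respectively. By comparing ranks
we see that both maps are injective. Moreover,
\[
  \iota j^{(\sigma)}(v)=\sigma(E)v+(\sigma(x)\cdot v)(a-\sigma(b)).
\]

Consider the $\sigma$-equivariant surjection $\fS\to k[[t]]$ which
sends $x_1$ to $t$ and $p,x_2,\ldots,x_d$ to $0$. The image $\eta$ of
$E$ has order $e$. Let $\epsilon_1,\ldots,\epsilon_d$ be the standard
basis of $\fS^d$. Over $k[[t]]$ the map $\iota j^{(\sigma)}$ sends
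$\epsilon_1$ to $t^pa$, and $\epsilon_i$ to $\eta^p\epsilon_i$ for
$i\geq2$. The first entry of $t^pa$ is $\eta$, and its other entries
have order at least $e$. So there is $\beta\in\GL_d(\fS)$ such that
$\beta\iota j^{(\sigma)}$ becomes
$\mathrm{diag}(\eta,\eta^p,\ldots,\eta^p)$ over $k[[t]]$.

Let $s\geq1$ and put $Q=N\oplus\fS^d\oplus\fS^s$. Denote the standard
bases of the last two summands by $f_1,\ldots,f_d$ and
$g_1,\ldots,g_s$, and put $n_i=j(\epsilon_i)$. We define
$F:Q^{(\sigma)}\to Q$, with associated $\sigma$-linear map $\varphi$,
as follows. On $N^{(\sigma)}$ it is $\beta\iota:N^{(\sigma)}\to\fS^d$,
and
\[
  \varphi f_i=n_{i+1}\ (i<d),\quad \varphi f_d=g_1,\quad
  \varphi g_l=g_{l+1}\ (l<s),\quad \varphi g_s=n_1 .
\]
Then $F$ is injective, with cokernel
$\Coker(j)\oplus\Coker(\beta\iota)$. So $(Q,EF^{-1})$ is a reflexive
Breuil window, and its singular locus is the closed point. By
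Corollary \ref{C1}, $G=G(Q)$ is a $p$-divisible group over the
punctured spectrum whose generic fibre does not extend over $R$.

Over $k((t))$ the $n_i$, $f_i$, $g_l$ form a basis of $Q\otimes k((t))$.
We have $\varphi n_1=\eta f_1$, and $\varphi n_i=\eta^pf_i$ for
$i\geq2$. Put $\rho=s+2d$. Then $g_1$ is a cyclic vector, and
\[
  \varphi^\rho g_1=\varphi^{2d}n_1=\eta^mg_1
\]
for an integer $m\geq1$ which does not depend on $s$. So the Galois
module attached to $Q\otimes k((t))$ is the set of solutions of
$X^{p^\rho}=\eta^mX$. It is a line over $\mathbb{F}_{p^\rho}$. The
inertia group acts on it through a subgroup of
$\mathbb{F}_{p^\rho}^\times$ of order at least $(p^\rho-1)/(em)$.
Choose $s$ so large that this number exceeds $p^{\rho/2}$. Then the
subgroup lies in no proper subfield, and the Galois module is
irreducible over $\mathbb{F}_p$.

Hence the \'etale module $D(G[p])=(Q/pQ)[1/E]$ is simple, and so is the
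group $G[p]$ over $R[1/p]$. As this ring is normal, $G[p](\bar K)$ is
an irreducible Galois module. Therefore all Galois stable lattices in
the rational Tate module of $G_K$ are homothetic. Every $p$-divisible
group over $K$ which is isogenous to $G_K$ is thus isomorphic to $G_K$,
and does not extend over $R$. \endproof

\end{document}
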